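\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{clm}[lem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hyperbolic systems with localized relaxation]
{Decay structure for symmetric hyperbolic systems\\
with localized non-symmetric relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric hyperbolic systems, in any space dimension, whose
relaxation matrix need not be symmetric and whose dissipation acts only on
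part of space-time. When it acts everywhere, the decay is governed by
algebraic conditions such as those of Shizuta--Kawashima and
Ueda--Duan--Kawashima. We prove that the localized system dissipates as much
energy as the homogeneous one, up to constants independent of time, if and
only if the damping is uniformly met by the ordinary rays of geometric optics.
Nothing is assumed about the multiplicities of the characteristics, the rank
of the dissipation or the order of the regularity loss. We deduce decay
estimates, and global existence for quasilinear systems. For periodic damping
and nonzero characteristic speeds, decay with a finite loss of regularity
holds without any geometric condition. In particular, a Mindlin--Timoshenko
plate damped on arbitrarily small periodic patches obeys the same
regularity-loss estimate as a plate damped everywhere.
\end{abstract}

\maketitle
\tableofcontents

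\section{Introduction}

We study the initial value problem
\begin{gather}
A^0u_t+\sum_{j=1}^nA^ju_{x_j}+L_2u+a(t,x)L_1u=0,\label{sys}\\
u|_{t=t_0}=u_0,\label{ID}
\end{gather}
for a function $u(t,x)$, $x\in\R^n$, with $m$ components. The matrices $A^j$
and $L$ are real and constant, and $L_1$ and $L_2$ are the symmetric and
skew-symmetric parts of $L$. The matrix $L_2$ couples the components and
conserves the energy. The matrix $L_1$ damps some of the components, and the
scalar function $a$ says where and when it does so. We always assume the
following.

\medskip\noindent
{\bf Condition (A):}\ \ The matrices $A^0,\dots,A^n$ are symmetric, $A^0>0$,
$L_1\ge0$ and $L_1\ne0$. The function $a$ is nonnegative, bounded and
uniformly continuous on $\R^{1+n}$.
\medskip

We call \eqref{sys} with $a\equiv1$ the \emph{homogeneous system}. Its theory
is due to Umeda, Kawashima and Shizuta \cite{UKS,SK} for symmetric $L$, and to
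Ueda, Duan and Kawashima \cite{UDK} for non-symmetric $L$. We recall their
conditions. Put $A(\xi)=\sum_jA^j\xi_j$, and write $(\cdot)_1$ and $(\cdot)_2$
for symmetric and skew-symmetric parts.

\medskip\noindent
{\bf Condition (K):}\ \ For some smooth odd real matrix function $K(\om)$ on
$S^{n-1}$, the matrix $K(\om)A^0$ is skew-symmetric and $(K(\om)A(\om))_1$ is
positive definite on ${\rm Ker}(L)$.

\medskip\noindent
{\bf Conditions (S), (S)$_1$:}\ \ For some real matrix $S$, the matrix $SA^0$
is symmetric, $(SL)_1+L_1$ is nonnegative with kernel ${\rm Ker}(L)$, and
$i(SA(\om))_2\ge0$ on ${\rm Ker}(L_1)$ for all $\om\in S^{n-1}$.

\begin{thm}[The homogeneous system \cite{UKS,SK,UDK}]\label{known}
Let $a\equiv1$ and $t_0=0$. Under {\rm (K)}, {\rm (S)} and {\rm (S)$_1$},
\[
|\hat u(t,\xi)|\le C\exp\{-ct|\xi|^2/(1+|\xi|^2)^2\}|\hat u_0(\xi)|,
\]
and consequently
\begin{equation}\label{loss}
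\|u(t)\|_{L^2}\le C(1+t)^{-n/4}\|u_0\|_{L^1}
+C(1+t)^{-\ell/2}\|u_0\|_{H^\ell}.
\end{equation}
If $L$ is symmetric and {\rm (K)} holds, the pointwise rate improves to
$|\xi|^2/(1+|\xi|^2)$ and no regularity is lost.
\end{thm}

Beauchard and Zuazua \cite{BZ} identified (K), for symmetric $L$, with a
Kalman rank condition. Weaker rates of the form $|\xi|^{2p}/(1+|\xi|^2)^q$,
and criteria which produce them, were found in \cite{UDK2,U,CLSZ}. Relaxation
coefficients depending only on time are treated in \cite{Wi,CSZ}. All these
works analyze the linear system one frequency at a time. This cannot be done
when $a$ depends on $x$, as it does for a plate carrying dampers or a gas with
a collisionless region. For general partially dissipative systems, the closest
result known to us is that of Crin-Barat, De Nitti and Zuazua \cite{CDZ}. It
concerns one space dimension, distinct nonzero speeds, the Shizuta--Kawashima
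condition, and damping which is absent only on a bounded set.

For the wave equation, localized damping is governed by the geometric control
condition of Rauch--Taylor \cite{RT} and Bardos--Lebeau--Rauch \cite{BLR}. See
\cite{BJ} for the whole space, \cite{LLTT} for moving regions, and
\cite{AbL,DLL} for coupled wave equations. The usual proofs follow the energy
along the bicharacteristics of a smooth eigenvalue. For \eqref{sys} this
approach meets two obstacles. First, when $n\ge2$ the eigenvalues of $A(\xi)$
may cross, as in crystal optics, anisotropic elasticity and
magnetohydrodynamics, and the energy then does not follow a flow. Second, in a
system of the regularity-loss type some waves are not damped at all at the
level of the principal symbol.

The purpose of this paper is to determine exactly when localization preserves
the dissipation. We show that the algebraic and the geometric parts of the
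problem separate. The energy dissipated by \eqref{sys} is comparable to that
dissipated by the homogeneous system, for all data and all large times, if and
only if $a$ has uniformly positive averages along certain straight rays
(Theorem \ref{thm1}). These rays are computed from $A(\xi)$ away from the
crossings. Rays inside a cone of refraction, broken rays, and the new group
velocities created by $L_2$ need not be controlled. We then transfer the decay
estimates of the homogeneous system to \eqref{sys} (Theorem \ref{thm2}) and to
quasilinear systems (Theorem \ref{thm4}).

When some rays are never damped, a second phenomenon appears. If the speeds do
not vanish, every smooth periodic $a(x)\not\equiv0$ gives decay with a finite
loss of regularity. For isotropic systems in the class of \cite{UDK}, the
exponents in \eqref{loss} do not change at all (Theorem \ref{thm3}).
Polynomial decay of this kind was known for scalar wave and Klein--Gordon
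equations \cite{AL,Wu,JR}, and for two coupled waves in special geometries
\cite{ABNR}.

The main tool is an uncertainty principle for functions whose spectrum lies
near the characteristic variety, however singular that variety is (Theorem
\ref{UP}). Green, Jaye and Mitkovski \cite{GJM} proved such inequalities for
dilates of compact $C^1$ manifolds and applied them to damped waves. Our proof
is an induction on the degree of H\"ormander's localizations at infinity
\cite[Section 10.2]{H}. It borrows Beurling's use of weak limits of translates
\cite{Be}, and the observation in \cite{BLR} that derivatives of invisible
solutions are invisible. Its periodic analogue is close in spirit to the work
of Kahane \cite{Ka} and Jaffard \cite{J}.

\smallskip
The paper is arranged as follows. Section 2 contains the structural conditions
and the main results. Section 3 proves the uncertainty principle, and Section
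4 derives Theorems \ref{thm1} and \ref{thm2} from it. Periodic relaxation is
studied in Section 5 and quasilinear systems in Section 6. Sections 7 and 8
apply the results to Timoshenko beams and plates and to the Euler--Maxwell
system.

\smallskip\noindent
{\bf Notations.}\ \ We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and
$\|\cdot\|_J$ for that of $L^2(J\times\R^n)$ when $J$ is a time interval. We
put $D=-i\nabla_x$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The space $C_b^\infty$
consists of the smooth functions which are bounded together with all their
derivatives. Solutions of linear systems may be complex valued. The positive
constants $C$ and $c$ never depend on $t_0$.

\section{Decay structure}

After replacing $u$ by $(A^0)^{1/2}u$ we may assume $A^0=I$, and we do so from
now on. Introduce the Hermitian matrices
\[
B=L_1^{1/2},\qquad H(\xi)=A(\xi)-iL_2 .
\]
Then \eqref{sys} reads $u_t+iH(D)u+aB^2u=0$, and
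\begin{equation}\label{energy}
\|u(t_0)\|^2-\|u(t)\|^2=2\|\sqrt a\,Bu\|_{[t_0,t]}^2 .
\end{equation}
We denote its solution operator by $U(t,t_0)$, and the semigroup of the
homogeneous system by $U_1(t)$. Solutions of $w_t+iH(D)w=0$ are called
\emph{free}.

Let $\Pi_\la(\xi)$ be the spectral projections of $H(\xi)$. The smallest
$H(\xi)$-invariant subspace containing ${\rm Image}(B)$ is
\[
X(\xi)=\bigoplus_\la{\rm Image}(\Pi_\la(\xi)B).
\]
Let $P(\xi)$ be the orthogonal projection onto it, and let $P=P(D)$. Since
$PB=BP=B$, the operator $P$ commutes with $aB^2$ and with $U(t,t_0)$, and
$(I-P)u$ is a free solution. Thus only $Pu$ can decay. In Theorem \ref{known}
one has $P=I$. For the plate and the Euler--Maxwell system, the relation
$Pu=u$ is the physical constraint.

We next define the rays. Let $\Phi(\tau,\xi)$ be the least common denominator
of the entries of the rational matrix $B(\tau+H(\xi))^{-1}B$. It divides
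$\det(\tau+H(\xi))$. Hence it can be taken monic in $\tau$, and its degree
$\nu\ge1$ in $\tau$ equals its total degree. We factor $\Phi$ and its
principal part $\Phi^0$ as
\[
\Phi=\prod_{i=1}^\nu(\tau+\la_i(\xi)),\qquad
\Phi^0=\prod_{i=1}^\nu(\tau+\la_i^0(\xi)),
\]
with $\la_1\le\dots\le\la_\nu$ and $\la_1^0\le\dots\le\la_\nu^0$. The
$\la_i^0$ are eigenvalues of $A(\xi)$. They are analytic on the open cone
$\Omega$ where the number of distinct ones is maximal, and $\Omega$ has full
measure. Put
\[
\CV=\text{the closure of }\{\nabla\la_i^0(\xi)\,;\ \xi\in\Omega,\ 1\le i\le\nu\}.
\]
When $P=I$, all the eigenvalues of $A(\xi)$ occur among the $\la_i^0(\xi)$, by
Lemma \ref{basic} below. Then $\CV$ is the closure of the set of ordinary
group velocities and does not depend on $L$.

\medskip\noindent
{\bf Condition (G):}\ \ There are $T,c>0$ such that
\[
\int_0^Ta(t+s,x+sv)\,ds\ge c\qquad
\text{for all }(t,x)\in\R^{1+n},\ v\in\CV .
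\]

\noindent
{\bf Condition (D)$_{p,q}$:}\ \ With $0<p\le q$ and
$\eta_{p,q}(\xi)=|\xi|^{2p}/(1+|\xi|^2)^q$,
\[
|e^{-t(iH(\xi)+L_1)}P(\xi)|\le Ce^{-c\eta_{p,q}(\xi)t}
\qquad\text{for }t\ge0,\ \xi\in\R^n .
\]

The first condition is geometric. The second concerns only the homogeneous
system, and it is what the works quoted in the introduction establish.

\begin{thm}[Characterization of the dissipation]\label{thm1}
Under {\rm (A)}, the following statements are equivalent.

{\rm (i)} The condition {\rm (G)} holds.

{\rm (ii)} There are $T,C>0$ such that
$\|Bu\|_J\le C\|\sqrt a\,Bu\|_J$ for every $L^2$ solution of \eqref{sys} on
every interval $J$ of length at least $T$.

{\rm (iii)} There are $T,c,C>0$ such that, for all $t_0\in\R$, $t\ge T$ and
$u_0\in L^2$,
\begin{equation}\label{compare}
\begin{split}
c\big(\|u_0\|^2-\|U_1(t)u_0\|^2\big)
&\le\|u_0\|^2-\|U(t_0+t,t_0)u_0\|^2\\
&\le C\big(\|u_0\|^2-\|U_1(t)u_0\|^2\big).
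\end{split}
\end{equation}

If {\rm (D)$_{p,p}$} holds for some $p$, for instance if $L$ is symmetric and
satisfies {\rm (K)}, they are also equivalent to decay without loss of
regularity:

{\rm (iv)} There are $\gamma,C>0$ such that
$\|U(t_0+t,t_0)Pu_0\|\le C(1+t)^{-\gamma}\|u_0\|_{L^1\cap L^2}$ for all
$t_0\in\R$, $t\ge0$ and $u_0\in L^1\cap L^2$.
\end{thm}

For $L_1>0$ this says that (G) characterizes uniform exponential decay. It
thus extends the Rauch--Taylor theorem to every symmetric system with constant
principal part. To obtain the exact low frequency rate in the degenerate case,
we add an assumption on $a$ at infinity.

\medskip\noindent
{\bf Condition (F):}\ \ $a\in C_b^\infty(\R^{1+n})$. Either $a$ is periodic in
$x$ with respect to a fixed lattice, or $\sup_t\|a(t)-a_\infty\|<\infty$ for
some constant $a_\infty>0$.

\begin{thm}[Decay under the geometric condition]\label{thm2}
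Assume {\rm (A)} and {\rm (G)}.

{\rm (i)} There is $\gamma_0>0$ such that, for $0\le\gamma\le\gamma_0$ and
$u_0\in L^2$,
\[
\sup_{t\ge0}(1+t)^\gamma\|U(t_0+t,t_0)u_0\|
\le C\sup_{t\ge0}(1+t)^\gamma\|U_1(t)u_0\| .
\]

{\rm (ii)} If {\rm (D)$_{p,q}$} and {\rm (F)} also hold, then for every
integer $\ell\ge0$
\begin{equation}\label{decay}
\|U(t_0+t,t_0)Pu_0\|\le C(1+t)^{-\frac n{4p}}\|u_0\|_{L^1\cap L^2}
+C(1+t)^{-\frac\ell{2(q-p)}}\|u_0\|_{H^\ell}.
\end{equation}
The last term is omitted when $q=p$.
\end{thm}

\begin{remark}
The exponents in \eqref{decay} are those given by (D)$_{p,q}$ for
$a\equiv1$. Without (F) we obtain algebraic decay from (i), but we do not
claim these exponents. If $a=a(x)$ equals $1$ outside a ball and has a zero,
then (G) is equivalent to $0\notin\CV$. This answers the question studied in
\cite{CDZ}, for the $L^2$ norm, in all dimensions and for all multiplicities.
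\end{remark}

Our next result replaces (G) by conditions on the matrices alone.

\medskip\noindent
{\bf Condition (N):}\ \ $\la_i^0(\xi)\ne0$ for all $i$ and all $\xi\ne0$.

\medskip\noindent
{\bf Condition (H):}\ \ For $\tau\in\R$, $|\xi|\ge1$ and $\phi\in X(\xi)$,
\[
|\phi|\le C\big(|\xi||B\phi|+|(\tau+H(\xi))\phi|\big).
\]

\begin{thm}[Decay without a geometric condition]\label{thm3}
Assume {\rm (A)}, {\rm (D)$_{p,q}$} and {\rm (N)}. Let $a=a(x)$ be smooth,
periodic and not identically zero.

{\rm (i)} The estimate \eqref{decay} holds with $q$ replaced by $q+\nu-1$.

{\rm (ii)} If $q=p+1$, {\rm (H)} holds, and $\Phi$ depends on $\xi$ only
through $|\xi|$, then \eqref{decay} holds with $q$ unchanged.
\end{thm}

We do not claim that the loss in (i) is optimal. The loss in (ii) cannot be
improved in general, as shown in Section 7. The following fact, proved in
Section 5, connects (ii) with Theorem \ref{known}.

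\begin{clm}\label{claim}
The conditions {\rm (K)}, {\rm (S)} and {\rm (S)$_1$} imply {\rm (H)}.
\end{clm}

Finally we consider the quasilinear system
\begin{equation}\label{nl}
A^0(u)u_t+\sum_{j=1}^nA^j(u)u_{x_j}+L_2u+a(t,x)L_1u=G(t,x,u).
\end{equation}
The $A^j(u)$ are smooth symmetric matrices defined near $u=0$, with
$A^j(0)=A^j$. The function $G$ is of class $C_b^\infty$ for small $|u|$, and
$G$ and $\partial_uG$ vanish at $u=0$.

\begin{thm}[Global existence]\label{thm4}
Assume {\rm (A)}, {\rm (G)}, {\rm (F)} and {\rm (D)$_{p,q}$}, with $n>2p$.
Suppose that $P=I$ or, more generally, that \eqref{nl} preserves the relation
$Pu=u$. Let $s$ be a sufficiently large integer. If $u_0=Pu_0$ and
$\epsilon_0=\|u_0\|_{L^1\cap H^s}$ is small, then \eqref{nl} has a unique
solution $u\in C([0,\infty);H^s)$ with $u(0)=u_0$, and
\[
\|u(t)\|_{H^s}+(1+t)^{\frac n{4p}}\|u(t)\|\le C\epsilon_0 .
\]
\end{thm}

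The estimate \eqref{decay}, for a given pair $(p,q)$, follows from two energy
estimates:
\begin{gather}
\|U(t,t_0)u_0\|_{H^s}\le C_s\|u_0\|_{H^s}\qquad(t\ge t_0,\ s\in\mathbb Z),
\label{E1}\\
\int_{t_0}^\infty\|\eta_{p,q}(D)^{1/2}U(t,t_0)Pu_0\|^2dt\le C\|Pu_0\|^2 .
\label{E2}
\end{gather}
They are proved in Sections 4 and 5. We end this section with the deduction,
which is a form of Schonbek's Fourier splitting \cite{Sc}.

\medskip\noindent
{\bf Proof of the decay estimates in Theorems \ref{thm2} (ii) and
\ref{thm3}.}\ \
Take $t_0=0$ and $u(t)=U(t,0)u_0$. We first show that
\begin{equation}\label{low}
\int_{|\xi|\le r}|\hat u(t,\xi)|^2d\xi\le Cr^n\|u_0\|_{L^1\cap L^2}^2
\qquad(0<r\le1).
\end{equation}
Suppose that $a$ is periodic, with dual lattice $\Gamma$. Let $\chi_r$ be the
indicator function of $\{|\xi|\le r\}+\Gamma$. Then $\chi_r(D)$ commutes with
$a$, hence with $U$. By \eqref{E1} with $s=-n$, the left side of \eqref{low}
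is at most
\[
C\|\chi_r(D)u_0\|_{H^{-n}}^2
\le Cr^n\|u_0\|_{L^1}^2\sum_{k\in\Gamma}\jb{k}^{-2n}.
\]
The other case of (F) occurs only in Theorem \ref{thm2}. There
$u_t+iH(D)u+a_\infty B^2u=Bg$ with $g=(a_\infty-a)Bu$. Hence, for each $\xi$,
\[
\partial_t|\hat u|^2\le C|\hat g|^2\le C\|g\|_{L^1}^2\le C\|Bu\|^2 .
\]
Theorem \ref{thm1} (ii) and \eqref{energy} now give \eqref{low}.

Let $y=Pu$, let $\Psi(t)$ be the right side of \eqref{decay} with $C=1$, and
fix $\kappa\ge1$. For large $t$, the set where $\eta_{p,q}<\kappa/t$ lies in
\[
\{|\xi|\le C(\kappa/t)^{1/(2p)}\}\cup\{|\xi|\ge c(t/\kappa)^{1/(2(q-p))}\},
\]
the second set being absent if $q=p$. By \eqref{low} and \eqref{E1},
\[
\|y(t')\|^2\le\frac t\kappa\|\eta_{p,q}(D)^{1/2}y(t')\|^2+C_\kappa\Psi(t)^2 .
\]
We average over $t'\in[t,2t]$ and use \eqref{E2} with initial time $t$. As
$\|y\|$ is nonincreasing, we get
$\|y(2t)\|^2\le C\kappa^{-1}\|y(t)\|^2+C_\kappa\Psi(t)^2$. Now
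$\Psi(t)\le C\Psi(2t)$. For $\kappa$ large, the ratio $\rho=\|y\|^2/\Psi^2$
therefore satisfies $\rho(2t)\le\rho(t)/2+C$ for large $t$. It is bounded on
bounded intervals, uniformly in $u_0$, and hence it is bounded. \qed

\section{An uncertainty principle in the Fourier space}

Let $z=(t,x)$, with dual variable $\zeta=(\tau,\xi)$, and put
\[
d(\tau,\xi)=\min_i|\tau+\la_i(\xi)| .
\]
The goal of this section is the following inequality.

\begin{thm}[Uncertainty principle]\label{UP}
Assume {\rm (A)} and {\rm (G)}. Then
\[
\|w\|_{L^2(\R^{1+n})}\le C\|aw\|_{L^2(\R^{1+n})}
\]
for all $w\in L^2(\R^{1+n})$ whose space-time Fourier transform is supported
in $\{d\le1\}$.
\end{thm}

\begin{lem}\label{basic}
{\rm (i)} The functions $\la_i$ and $\la_i^0$ are Lipschitz, and
$|\la_i-\la_i^0|\le|L_2|$.

{\rm (ii)} Every eigenvalue of $H(\xi)$ on $X(\xi)$ is one of the
$\la_i(\xi)$. In particular
\begin{equation}\label{dist}
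d(\tau,\xi)|\phi|\le|(\tau+H(\xi))\phi|\qquad\text{for }\phi\in X(\xi).
\end{equation}
For $\xi$ outside a proper algebraic set, every $\la_i(\xi)$ is such an
eigenvalue.
\end{lem}

\begin{proof}
The polynomial $\epsilon^\nu\Phi(\tau/\epsilon,\xi/\epsilon)$ divides
$\det(\tau+A(\xi)-i\epsilon L_2)$. Its ordered roots are thus continuous
selections from the ordered roots of this determinant. The latter are
Lipschitz in $\xi$, and Lipschitz in $\epsilon$ with constant $|L_2|$. A
continuous selection from finitely many functions keeps their common Lipschitz
constant, as one sees from its Dini derivatives. Taking $\epsilon=1$ and
$\epsilon=0$ gives (i).

We have $B(\tau+H)^{-1}B=\sum_\la(\tau+\la)^{-1}B\Pi_\la B$. For fixed $\xi$,
its poles are the points $-\la$ with $\Pi_\la B\ne0$, and they are roots of
$\Phi(\cdot,\xi)$. Conversely, $\Phi$ and the entries of
$\Phi B(\tau+H)^{-1}B$ have no common factor. By the Gauss lemma and the
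B\'ezout identity in $\C(\xi)[\tau]$, the ideal they generate contains a
nonzero polynomial in $\xi$ alone. Where that polynomial does not vanish,
every root of $\Phi(\cdot,\xi)$ is a pole.
\end{proof}

Let $\CB$ be the closure, for locally uniform convergence, of the set of all
functions $\xi\mapsto\tau_0+\la_i(\xi_0+\xi)$. Its members have a common
Lipschitz constant. Let $\CQ$ be the set of those \emph{polynomials} which
have the form
\[
Q(\tau,\xi)=\prod_{i=1}^k(\tau+\mu_i(\xi)),\qquad k\ge0,\quad\mu_i\in\CB .
\]
Such a $Q$ has degree $k$. Put
$Z(Q)=\{\min_i|\tau+\mu_i(\xi)|\le1\}$, which is empty for $k=0$. Thus
$\Phi\in\CQ$ and $Z(\Phi)=\{d\le1\}$.

Let $Q\in\CQ$ and let $\zeta_j=(\tau_j,\xi_j)$ be any sequence. Along a
subsequence, each function $\tau_j+\mu_i(\xi_j+\cdot)$ either converges
locally uniformly to some $\mu_i'\in\CB$, or tends to $\pm\infty$ locally
uniformly. Let $Q'$ be the product of the $\tau+\mu_i'$ over the indices of
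the first kind. We call it a \emph{localization} of $Q$ along $\zeta_j$. It is
the pointwise limit of $Q(\zeta_j+\cdot)$ divided by the product of the
divergent numbers $\tau_j+\mu_i(\xi_j)$. Hence it is a polynomial, and
$Q'\in\CQ$. A compact set disjoint from $Z(Q')$ is disjoint from
$Z(Q)-\zeta_j$ for large $j$. Therefore
\begin{equation}\label{speclim}
\supp\hat g_j\subset Z(Q)-\zeta_j,\quad g_j\to g\text{ in }\mathcal S'
\quad\Longrightarrow\quad\supp\hat g\subset Z(Q').
\end{equation}

The next lemma finds an ordinary ray along which every localization lowers the
degree.

\begin{lem}\label{ray}
For each $Q\in\CQ$ of degree $k\ge1$ there is $v\in\CV$ such that
\begin{equation}\label{rayineq}
|\tau+v\cdot\xi|\le C\big(1+\max_i|\tau+\mu_i(\xi)|\big).
\end{equation}
Hence, if $|\tau_j+v\cdot\xi_j|\to\infty$, every localization of $Q$ along
$\zeta_j$ has degree less than $k$.
\end{lem}

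\begin{proof}
The function $R(\zeta)=\sum_i(\tau+\mu_i(\xi))^2$ is symmetric in the roots of
$Q$, so it is a polynomial. It is nonnegative and of degree two. Thus
$R(\zeta)=R_2(\zeta-\zeta_0)+R(\zeta_0)$ for some $\zeta_0$ and some
nonnegative quadratic form $R_2$. Let $V$ be the kernel of $R_2$. On each
translate of $V$ the function $R$ is constant, so the polynomial $Q$ is
bounded and hence constant. Therefore $Q$ and all its iterated localizations
are invariant under translations by $V$.

Suppose that $|\mu_i(\xi_j)-\mu_l(\xi_j)|\to\infty$ for some $i,l$ and some
sequence $\xi_j$. A localization along $(-\mu_l(\xi_j),\xi_j)$ then has degree
between $1$ and $k-1$. Repeating this step as long as possible, we reach a
nonconstant $V$-invariant $Q'=\prod(\tau+\mu_i')\in\CQ$ for which all the
differences $\mu_i'-\mu_l'$ are bounded. The mean of the $\mu_i'$ is a
Lipschitz polynomial, so it equals $v\cdot\xi$ plus a constant for some
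$v\in\R^n$. The coefficients of $Q'(\tau-v\cdot\xi,\xi)$ in $\tau$ are bounded
polynomials in $\xi$, hence constants. It follows that
$\mu_i'=v\cdot\xi+c_i$ with constants $c_i$. Since $Q'$ is $V$-invariant, the
linear form $\tau+v\cdot\xi$ vanishes on $V$. It is therefore bounded by
$CR_2^{1/2}$, which gives \eqref{rayineq}.

It remains to prove that $v\in\CV$. We know that $v\cdot\xi+c_1\in\CB$. By
Lemma \ref{basic} (i), for every $r>0$ there are an index $l$ and a cube of
side $r$ on which
\[
g(\xi)=\la_l^0(\xi)-v\cdot\xi
\]
has oscillation at most $C_0=2|L_2|+1$. Consider a line parallel to a
coordinate axis. If $g(\xi)=b$, then $\Phi^0(-b-v\cdot\xi,\xi)=0$. On the line
this is a polynomial equation of degree at most $\nu$, and it is trivial for
at most $\nu$ values of $b$. So $g$ takes almost every value at most $\nu$
times on the line. By the area formula, the variation of $g$ on the part of
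the line inside the cube is at most $\nu C_0$. Hence the mean of $|\nabla g|$
over the cube is at most $n\nu C_0/r$, and
$|\nabla\la_l^0-v|\le n\nu C_0/r$ at some point of $\Omega$. Let
$r\to\infty$.
\end{proof}

We shall use the windowed Fourier transform on $\R^{1+n}$,
\[
\CT f(z,\zeta)=\int f(y)e^{-i\zeta\cdot y}e^{-|y-z|^2}dy,
\]
and the following standard facts \cite[Chapters 3 and 11]{G}. The map $\CT$ is
a multiple of an isometry on $L^2$. The corresponding Parseval formula holds
for $f\in\mathcal S'$ and $\psi\in\mathcal S$, and $\CT\psi\in\mathcal S$.
Translating and modulating $f$ translates $|\CT f|$. Consequently, a bound
$|\CT f(z,\zeta)|\le M\jb{z}^\kappa$ implies
\begin{equation}\label{window}
\Big|\int f(y)e^{-i\zeta\cdot y}\psi(y-z)\,dy\Big|\le C_\psi M\jb{z}^\kappa
\qquad(\psi\in\mathcal S).
\end{equation}
Also, a sequence whose transforms are bounded in a polynomially weighted $L^2$
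or $L^\infty$ space has a subsequence converging in $\mathcal S'$.

\begin{lem}[Supports contain rays]\label{support}
Let $Q\in\CQ$, and let $w\in\mathcal S'(\R^{1+n})$ be nonzero with
$\supp\hat w\subset Z(Q)$. For all $\delta,T>0$, the open
$\delta$-neighborhood of $\supp w$ contains a segment
$\{z+s(1,v)\,;\ 0\le s\le T\}$ with $v\in\CV$.
\end{lem}

\begin{proof}
We use induction on $\deg Q$. For degree zero there is no such $w$. Otherwise
take $v$ from Lemma \ref{ray} and put $e=(1,v)$. Let $f\ne0$ be the
convolution of $w$ with a test function supported in $\{|z|<\delta/3\}$. There
is $\kappa\ge0$ such that every derivative of $f$ is $O(\jb{z}^\kappa)$. Put
\[
f_j=(e\cdot\nabla)^jf,\qquad
M_j=\sup_{z,\zeta}\jb{z}^{-\kappa}|\CT f_j(z,\zeta)|<\infty .
\]
We have $\supp f_j\subset\supp f$ and $\supp\hat f_j\subset Z(Q)$. Choose
$(z_j,\zeta_j)$ with
$\jb{z_j}^{-\kappa}|\CT f_j(z_j,\zeta_j)|\ge M_j/2$, taking $\zeta_j=0$ if
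$M_j=0$. An integration by parts and \eqref{window} give
\[
M_j\le C(1+|e\cdot\zeta_j|)M_{j-1},
\]
with $C$ independent of $j$.

Suppose first that $e\cdot\zeta_j$ is bounded. Then $M_j\le C^{j+1}$. For a
test function $\psi$, the $j$-th derivative of
$s\mapsto\int f(y+se)\psi(y)dy$ is bounded by $C_\psi C^j\jb{s}^\kappa$, so
this function is analytic. Thus, if $f$ vanishes near a point, it vanishes
near the whole line through that point in the direction $e$. Hence $\supp f$
is a union of such lines, and we are done.

Otherwise $|e\cdot\zeta_j|\to\infty$ along a subsequence. Put
\[
g_j(y)=\frac{e^{-i\zeta_j\cdot(y+z_j)}f_j(y+z_j)}{\CT f_j(z_j,\zeta_j)} .
\]
Then $\CT g_j(0,0)=1$ and
$|\CT g_j(z,\zeta)|\le2\jb{z+z_j}^\kappa\jb{z_j}^{-\kappa}\le C\jb{z}^\kappa$.
A subsequence converges in $\mathcal S'$ to some $g\ne0$. By \eqref{speclim}
and Lemma \ref{ray}, $\supp\hat g\subset Z(Q')$ with $\deg Q'<\deg Q$. By the
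induction hypothesis, some segment of the required form is covered by finitely
many open balls of radius $\delta/3$ centered in $\supp g$. For large $j$,
each of these balls meets $\supp g_j\subset\supp f-z_j$. The translate of the
segment by $z_j$ then lies in the $2\delta/3$-neighborhood of $\supp f$, and
so in the $\delta$-neighborhood of $\supp w$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{UP}.}\ \
A fine mollification of $(a-\epsilon)_+$ lies between $a-2\epsilon$ and $a$.
So we may assume $a\in C_b^\infty$. We claim that for every $\epsilon>0$ there
is $C_\epsilon$ such that
\begin{equation}\label{local}
|\CT w(Y_0)|^2\le\int_{\R^{2n+2}}\jb{Y}^{-2n-3}
\big\{\epsilon|\CT w|^2+C_\epsilon|\CT(aw)|^2\big\}(Y_0+Y)\,dY
\end{equation}
for all $w$ as in the theorem and all $Y_0$. Integrating \eqref{local} in
$Y_0$ and taking $\epsilon$ small proves the theorem.

Suppose that, for some $\epsilon$ and each $j$, \eqref{local} with
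$C_\epsilon=j$ fails for a function $w_j$ at a point $(z_j,\zeta_j)$. Define
$g_j$ from $w_j$ by the formula in the preceding proof, and put
$a_j=a(\cdot+z_j)$. Then $\CT g_j(0,0)=1$,
\[
\int\jb{Y}^{-2n-3}|\CT g_j|^2dY\le\frac1\epsilon,\qquad
\int\jb{Y}^{-2n-3}|\CT(a_jg_j)|^2dY\le\frac1j .
\]
Along a subsequence, $g_j\to g\ne0$ in $\mathcal S'$, and $a_j\to a_*$ locally
uniformly with all derivatives. We get $a_*g=0$, so $a_*$ vanishes on
$\supp g$. By \eqref{speclim}, Lemma \ref{support} applies to $g$. Since $a_*$
is Lipschitz, its integral over the segment given by that lemma is at most
$CT\delta$. But $a_*$ satisfies (G) with the same constants as $a$. This is a
contradiction for small $\delta$. \qed

\section{Relation between geometry and dissipation}

We first turn Theorem \ref{UP} into an estimate on bounded time intervals.

\begin{lem}\label{obs}
Assume {\rm (A)} and {\rm (G)}. There are $T,C>0$ such that every $L^2$
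solution of $y_t+iH(D)y=f$ on an interval $J$ of length at least $T$ satisfies
\[
\|By\|_J\le C(\|aBy\|_J+\|f\|_J).
\]
\end{lem}

\begin{proof}
We use the Tur\'an--Nazarov inequality \cite{N}. If $h$ is a linear
combination of at most $\nu$ functions $e^{i\la t}$ with real $\la$, and $E$
is a measurable subset of an interval $J'$, then
$\sup_{J'}|h|\le(C|J'|/|E|)^{\nu-1}\sup_E|h|$ with an absolute constant $C$.
Take for $E$ the part of $[s,s+1]$ where $|h|^2\le2\int_s^{s+1}|h|^2$. Its
measure is at least $1/2$.

Let $w$ be a free solution. By Lemma \ref{basic} (ii), the components of
$B\hat w(t,\xi)$ are combinations of the $e^{-it\la_i(\xi)}$. Applying the
inequality for each $\xi$ and integrating, we get
\begin{equation}\label{turan}
\|Bw(t)\|\le C\jb{t-s}^{\nu-1}\|Bw\|_{[s,s+1]}\qquad(t,s\in\R).
\end{equation}
Choose $\chi\in\mathcal S(\R)$ with $\supp\hat\chi\subset[-1,1]$ and
$|\chi|\ge1$ on $[0,1]$. Theorem \ref{UP} applies to $\chi(t-s)Bw$. With
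$J=[s-T/2,s+T/2]$, it gives
\[
\|Bw\|_{[s,s+1]}^2\le C\|aBw\|_J^2
+C\|Bw\|_{[s,s+1]}^2\int_{|t|>T/2}|\chi(t)|^2\jb{t}^{2\nu-2}dt .
\]
Fix $T$ so large that the last term can be absorbed. Using \eqref{turan} once
more, we obtain $\|Bw\|_J\le C\|aBw\|_J$.

If $w$ agrees with $y$ at the left end of $J$, then $\|y-w\|_J\le T\|f\|_J$.
This proves the lemma for $|J|=T$. A longer interval is covered by
subintervals of length $T$ with overlap at most two.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm1}.}\ \
Lemma \ref{obs} with $f=-aB^2u$ shows that (i) implies (ii). In the rest of
the proof we compare damped and undamped solutions, as in \cite{Ha}. Let $u$,
$\bar u$ and $w$ be the localized, homogeneous and free solutions with the
same data at $t_0$, and let $J=[t_0,t_0+t]$.

(ii)$\Rightarrow$(iii): The difference $y=u-\bar u$ vanishes at $t_0$ and
satisfies both
\[
y_t+iH(D)y+B^2y=(1-a)B^2u,\qquad y_t+iH(D)y+aB^2y=(1-a)B^2\bar u .
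\]
The energy identity for the first equation and (ii) give
$\|By\|_J\le C\|Bu\|_J\le C\|\sqrt a\,Bu\|_J$. Hence
$\|B\bar u\|_J\le C\|\sqrt a\,Bu\|_J$. The second equation gives
\[
\|\sqrt a\,By\|_J^2\le C\|B\bar u\|_J\|By\|_J
\le C\|B\bar u\|_J\|\sqrt a\,Bu\|_J ,
\]
and hence $\|\sqrt a\,Bu\|_J\le C\|B\bar u\|_J$. By \eqref{energy}, these two
bounds are \eqref{compare}.

(iii)$\Rightarrow$(i): The difference $u-w$ solves \eqref{sys} with zero data
and right side $-aB^2w$. Its energy identity gives
\begin{equation}\label{free}
\|\sqrt a\,Bu\|_J\le2\|\sqrt a\,Bw\|_J .
\end{equation}
For $|J|=T$, the Duhamel formula gives $\|Bw\|_J\le C\|B\bar u\|_J$. Thus
(iii) implies
\begin{equation}\label{freeobs}
\|Bw\|_J\le C\|\sqrt a\,Bw\|_J\qquad(|J|=T)
\end{equation}
for all free solutions. We test this on wave packets. Some care is needed
because the eigenvectors of $H(\xi)$ need not be smooth.

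Fix $i$ and a unit vector $\om\in\Omega$, and let $v=\nabla\la_i^0(\om)$.
Outside the exceptional set of Lemma \ref{basic}, let $\phi(\xi)$ be the first
nonzero column of $\Pi_{\la_i(\xi)}(\xi)B$, normalized to length one. Then
$B\phi\ne0$, because $B\Pi_\la B=(\Pi_\la B)^*\Pi_\la B$. Put
$\beta=B\phi/|B\phi|$. The map $\Theta=(\la_i-\la_i^0,\phi,\beta)$, extended
by zero, is bounded and semialgebraic. On each line its real components have a
uniformly bounded number of intervals of monotonicity \cite[Chapter 3]{D},
hence uniformly bounded variation. It follows that
\[
\int_{|\xi|\le2r}|\Theta(\xi+\theta)-\Theta(\xi)|\,d\xi\le C|\theta|r^{n-1}
\qquad(|\theta|\le r).
\]
For each $j$ we average over the ball $|\xi-r\om|\le r/j$, with $r$ large
depending on $j$. This yields nonexceptional points $\xi_j$ such that
\[
|\xi_j|\to\infty,\qquad\frac{\xi_j}{|\xi_j|}\to\om,\qquad
\int_{|\theta|\le j}|\Theta(\xi_j+\theta)-\Theta(\xi_j)|\,d\theta\to0 .
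\]
Recall that $\la_i^0$ is homogeneous, and smooth near $\om$. Along a
subsequence we therefore have, for almost every $\theta$,
\[
\la_i(\xi_j+\theta)-\la_i(\xi_j)\to v\cdot\theta,\qquad
\phi(\xi_j+\theta)\to\phi_*,\qquad\beta(\xi_j+\theta)\to\beta_*,
\]
where $\phi_*$ and $\beta_*$ are constant unit vectors. Given a scalar $\psi$
with $\|\psi\|=1$, define a free solution $w_j=Pw_j$ by
\[
\hat w_j(t_0+s,\xi_j+\theta)
=e^{-is\la_i(\xi_j+\theta)}\phi(\xi_j+\theta)\hat\psi(\theta),
\]
and define $W_j$ in the same way with $\beta$ in place of $\phi$. By dominated
convergence, both $|w_j(t_0+s,x)|$ and $|W_j(t_0+s,x)|$ converge to
$|\psi(x-sv)|$ in $L^2$ on bounded time intervals. By truncating $1/|B\phi|$,
we see that $W_j$ is a limit in $L^2(J\times\R^n)$ of functions $Bw$ with $w$
free. So \eqref{freeobs} applies to $W_j$, and in the limit
\begin{equation}\label{avg}
\int_0^T\!\!\int a(t_0+s,x+sv)|\psi(x)|^2dx\,ds\ge c .
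\end{equation}
We let $|\psi|^2$ concentrate at a point. The velocities $v$ considered are
dense in $\CV$ and $a$ is continuous, so (G) follows.

(iv)$\Rightarrow$(i): Let $\psi$ be supported in a ball of radius one. The
data $u_{0,j}=e^{i\xi_j\cdot x}\psi\phi_*$ are bounded in $L^1\cap L^2$ by a
constant depending only on $n$, and $\|Pu_{0,j}-w_j(t_0)\|\to0$. By (iv) there
is $T$, independent of $t_0$, $\psi$ and $v$, such that
$\|U(t_0+T,t_0)w_j(t_0)\|\le1/2$ for large $j$. Then \eqref{energy} and
\eqref{free} give $3/4\le8\|\sqrt a\,Bw_j\|_J^2$, and \eqref{avg} follows
again.

(i)$\Rightarrow$(iv): The condition (D)$_{p,p}$ gives
$\|U_1(t)Pu_0\|\le C(1+t)^{-n/(4p)}\|u_0\|_{L^1\cap L^2}$. Apply Theorem
\ref{thm2} (i), whose proof below uses only (ii) and (iii). \qed

\medskip
We need two facts about the homogeneous system.

\begin{lem}\label{hom}
{\rm (i)} $\|U_1(t)Bg\|\le Ct^{-1/2}\|g\|$ for $t>0$.

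{\rm (ii)} Assume {\rm (D)$_{p,q}$}. If $y_t+iH(D)y+B^2y=Bg+Ph$ on
$J=[t_0,\infty)$ and $y(t_0)=Py(t_0)$, then
\[
\|\eta_{p,q}(D)^{1/2}y\|_J\le C\Big(\|y(t_0)\|+\|g\|_J+\int_J\|h\|\,dt\Big).
\]
\end{lem}

\begin{proof}
Let $M=iH(\xi)+B^2$. Since $e^{-tM}$ is a contraction semigroup, the squared
Hilbert--Schmidt norm of $e^{-tM}B$ is nonincreasing. It equals
$-\frac12\frac d{dt}{\rm tr}(e^{-tM}e^{-tM^*})$, so its integral over $t>0$ is
at most $m/2$. It is therefore at most $m/(2t)$, which proves (i).

In (ii), the contributions of $y(t_0)$ and $h$ are bounded directly by
(D)$_{p,q}$ and the Minkowski inequality. So suppose that they vanish. Fix
$\xi\ne0$, and divide $J$ into intervals $J_k=[t_k,t_{k+1}]$ of length
$C/\eta_{p,q}(\xi)$, with $C$ so large that $|e^{-|J_k|M}P(\xi)|\le1/2$. The
inequality $\partial_t|\hat y|^2\le|\hat g|^2$ holds for every solution, in
particular for the one vanishing at $t_k$. Hence, with
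$g_k=\|\hat g(\cdot,\xi)\|_{L^2(J_k)}$,
\[
|\hat y(t_{k+1})|\le\tfrac12|\hat y(t_k)|+g_k,\qquad
\sup_{J_k}|\hat y|\le|\hat y(t_k)|+g_k .
\]
Summing the squares gives $\eta_{p,q}\int_J|\hat y|^2dt\le C\int_J|\hat g|^2dt$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm2} (i).}\ \
Take $t_0=0$ and $0\le\gamma\le1/4$. Put
\[
\mathcal M(t)=\sup_{0<s\le t}s^\gamma\|u(s)\|,\qquad
\mathcal M_0=\sup_{s\ge0}(1+s)^\gamma\|U_1(s)u_0\|,
\]
and $g=(1-a)Bu$. Theorem \ref{thm1} (ii) gives
$\|g\|_{[s,\infty)}\le C\|u(s)\|$. Summing over dyadic intervals, we get
$\int_0^t\|g\|\,ds\le Ct^{1/2-\gamma}\mathcal M(t)$. Let $t\ge T$ and
$\kappa\ge2$. The left inequality in \eqref{compare}, where we may take
$c<1$, gives
\[
\|u(\kappa t)\|^2\le(1-c)\|u(t)\|^2+\|U_1(\kappa t-t)u(t)\|^2 .
\]
By the Duhamel formula,
\[
U_1(\kappa t-t)u(t)=U_1(\kappa t)u_0+\int_0^tU_1(\kappa t-s)Bg(s)\,ds .
\]
By Lemma \ref{hom} (i), the integral has norm at most
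$C\kappa^{-1/2}t^{-\gamma}\mathcal M(t)$. Therefore
\[
(\kappa t)^{2\gamma}\|u(\kappa t)\|^2
\le\kappa^{2\gamma}(1-c+C/\kappa)\mathcal M(t)^2+2\mathcal M_0^2,
\]
with $C$ independent of $\kappa$ and $\gamma$. Fix $\kappa$ with
$C/\kappa\le c/2$, and then $\gamma_0\le1/4$ with
$\kappa^{2\gamma_0}(1-c/2)<1$. Since
$\mathcal M(\kappa T)\le C\mathcal M_0$, we conclude that
$\mathcal M(t)\le C\mathcal M_0$ for all $t$. \qed

\medskip\noindent
{\bf Proof of the energy estimates for Theorem \ref{thm2} (ii).}\ \
We prove by induction on $s\ge0$ that
\begin{equation}\label{Hs}
\sup_{t\ge t_0}\|u(t)\|_{H^s}^2+\int_{t_0}^\infty\|Bu\|_{H^s}^2dt
\le C\|u_0\|_{H^s}^2 .
\end{equation}
For $|\alpha|=s$, the function $y=\partial_x^\alpha u$ solves
$y_t+iH(D)y+aB^2y=Bg$ with $g=-[\partial_x^\alpha,a]Bu$. Here $g=0$ if $s=0$,
and $\|g\|\le C\|Bu\|_{H^{s-1}}$ otherwise. On $J=[t_0,t]$ with $|J|\ge T$,
the energy identity and Lemma \ref{obs} give
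\begin{gather*}
\sup_J\|y\|^2+\|\sqrt a\,By\|_J^2\le C(\|y(t_0)\|^2+\|g\|_J\|By\|_J),\\
\|By\|_J\le C(\|\sqrt a\,By\|_J+\|g\|_J).
\end{gather*}
These prove \eqref{Hs}, and so \eqref{E1} for $s\ge0$. The adjoint of
$U(t,t_0)$ is a solution operator for the system with $-H$ and $a(-t,x)$ in
place of $H$ and $a$. That system has the velocities $-\CV$, so it satisfies
(G). Thus \eqref{E1} for $s<0$ follows by duality. Finally, \eqref{E2} follows
from \eqref{Hs} and Lemma \ref{hom} (ii), applied to $Pu$ with $g=(1-a)Bu$.
\qed

\section{Decay structure for periodic relaxation}

We now assume the hypotheses of Theorem \ref{thm3}. Let $\Gamma$ be the dual
of the period lattice. By (N) and Lemma \ref{basic},
\begin{equation}\label{ell}
c|\xi|-C\le|\la_i(\xi)|\le C\jb{\xi}.
\end{equation}
Thus $\jb\tau$ and $\jb\xi$ are comparable on $\{d\le1\}$.

For $\Sigma\subset\R^n$, consider the evaluations at the points of $\Sigma$ as
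linear functionals on the real polynomials of degree at most $2\nu$. Let
$h(\Sigma)$ be the dimension of their span. Let $\Sigma^*$ be the set of all
points of $\R^n$ whose evaluation lies in this span. Equivalently, $\Sigma^*$
is the common zero set of the polynomials of degree at most $2\nu$ vanishing
on $\Sigma$. If $\Sigma_0\subset\Sigma$ and $h(\Sigma_0)=h(\Sigma)$, then
$\Sigma_0^*=\Sigma^*$. Every $\Sigma$ has a finite subset of this kind.

\begin{lem}\label{unique}
Let $w$ be a periodic distribution vanishing on a nonempty open set, and let
$\Sigma=\{k\in\Gamma\,;\ \hat w(k)\ne0\}$ be its spectrum. If $\Sigma^*$
contains no line, then $w=0$.
\end{lem}

\begin{proof}
Take a counterexample with $h(\Sigma)$ minimal. After convolution with a test
function of small support, we may assume that $w$ is smooth. The set $\Sigma$
is infinite, since trigonometric polynomials are analytic. Let $k_j$ maximize
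$|k|^{2j}|\hat w(k)|$. Then $|k_j|\to\infty$. The functions
\[
g_j=\frac{e^{-ik_j\cdot x}(-\Delta)^jw}{|k_j|^{2j}\hat w(k_j)}
\]
vanish on a fixed open set and satisfy $|\hat g_j(k)|\le\hat g_j(0)=1$. A
subsequence converges to a distribution $g\ne0$ vanishing on the same set. Let
$\Sigma'$ be its spectrum, and choose a finite $\Sigma_0\subset\Sigma'$ with
$h(\Sigma_0)=h(\Sigma')$.

For large $j$ we have $\Sigma_0+k_j\subset\Sigma$. Hence $(\Sigma')^*$
contains no line, and $g$ is also a counterexample. By minimality
$h(\Sigma_0)=h(\Sigma)$, so $\Sigma_0^*+k_j=\Sigma^*$ for all large $j$. The
nonempty algebraic set $\Sigma^*$ is thus invariant under some translation
$k_j-k_l\ne0$. It therefore contains a line, which is a contradiction.
\end{proof}

\begin{lem}\label{perloc}
Let $N=\nu-1$; if $\Phi$ is radial in $\xi$, one may take $N=1$ instead. For
each $\epsilon>0$ there is $C_\epsilon$ such that, for all $(\tau,\xi)$ and all
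periodic $L^2$ functions $w$,
\begin{multline*}
|\hat w(0)|^2\le\sum_{k\in\Gamma}\jb{k}^{-n-3}\big\{\epsilon|\hat w(k)|^2
+C_\epsilon|\widehat{aw}(k)|^2\\
+C_\epsilon\jb\tau^{2N}d(\tau,\xi+k)^2|\hat w(k)|^2\big\}.
\end{multline*}
\end{lem}

\begin{proof}
Suppose that the inequality with $C_\epsilon=j$ fails for $w_j$ and
$(\tau_j,\xi_j)$, and normalize by $\hat w_j(0)=1$. A subsequence converges to
a periodic distribution $w\ne0$ with $aw=0$. On its spectrum $\Sigma$ we have
\begin{equation}\label{res}
\jb{\tau_j}^Nd(\tau_j,\xi_j+k)\to0\qquad(k\in\Sigma).
\end{equation}
By Lemma \ref{unique}, it suffices to show that $\Sigma^*$ contains no line.

Let $N=\nu-1$. By \eqref{ell}, $|\Phi|\le C\jb\tau^{\nu-1}d$ on $\{d\le1\}$.
So the polynomials $\Phi(\tau_j,\xi_j+\cdot)$ tend to zero at each point of
$\Sigma$, and hence at each point of $\Sigma^*$. Their $\nu$-th difference
with step $e\ne0$ is the constant $\nu!\,\Phi^0(0,e)$, which is nonzero by
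(N). Thus they cannot tend to zero on a line.

Let $\Phi$ be radial and $N=1$. If $\tau_j$ has a bounded subsequence, the
preceding argument applies. So assume $|\tau_j|\to\infty$. Write
$\la_i(\xi)=\ell_i(|\xi|)$. As $\ell_i$ is semialgebraic, $\ell_i'(r)$ has a
limit as $r\to\infty$, and this limit is nonzero by \eqref{ell}. Take a finite
$\Sigma_0\subset\Sigma$ with $\Sigma_0^*=\Sigma^*$. After passing to a
subsequence, we can divide $\Sigma_0$ into at most $\nu$ classes according to
the index $i$ which realizes $d(\tau_j,\xi_j+k)$. For $k,k'$ in the same
class, \eqref{res} gives $|\xi_j+k|-|\xi_j+k'|=o(1/|\tau_j|)$, and so
\[
|\xi_j+k|^2-|\xi_j+k'|^2\to0 .
\]
Fix $k'$. As before, these quadratic polynomials in $k$ tend to zero on the
common zero set of all polynomials of degree at most two vanishing on the
class. Their second difference with step $e$ is $2|e|^2$, so this zero set
contains no line. The union of these algebraic sets over the classes contains
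no line either. It is defined by polynomials of degree at most $2\nu$, so it
contains $\Sigma^*$.
\end{proof}

\noindent
{\bf Proof of the energy estimates for Theorem \ref{thm3}.}\ \
As $(I-P)u$ is free, it suffices to consider smooth solutions with $u=Pu$. By
\eqref{ell}, Lemma \ref{basic} (ii) and the equation,
$\|u\|_{H^{s+1}}\le C(\|u_t\|_{H^s}+\|u\|_{H^s})$. The time derivatives of $u$
are solutions too. Hence
\[
\|u(t)\|_{H^s}\le C\sum_{j\le s}\|\partial_t^ju(t)\|\le C\|u_0\|_{H^s}.
\]
The adjoint system also satisfies (N), so \eqref{E1} holds for all $s$.

Take $t_0=0$. Let $\chi(t)$ be a cutoff supported in $[0,T+1]$ and equal to
one on $[1,T]$, with $0\le\chi\le1$ and $|\chi'|\le2$. Put $y=\chi u$, and let
a tilde denote the space-time Fourier transform. We have
\[
y_t+iH(D)y=f:=\chi'u-aB^2y .
\]
By \eqref{energy} and \eqref{dist},
\begin{equation}\label{f}
\|f\|_\R+\|aBy\|_\R\le C\|u_0\|,\qquad d\,|\tilde y|\le|\tilde f| .
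\end{equation}
Here and below the constants are independent of $T$.

For almost every $(\tau,\xi)$, the vectors $B\tilde y(\tau,\xi+k)$,
$k\in\Gamma$, are the Fourier coefficients of a periodic $L^2$ function $w$,
and those of $aw$ are $\widetilde{aBy}(\tau,\xi+k)$. We apply Lemma
\ref{perloc} to the components of $w$, integrate in $\xi$, and take $\epsilon$
small. This gives
\[
\|B\tilde y(\tau)\|\le C\|\widetilde{aBy}(\tau)\|
+C\jb\tau^N\|\tilde f(\tau)\| .
\]
Hence $g=(1-a)By$ satisfies $\|\jb\tau^{-N}\tilde g\|_{L^2}\le C\|u_0\|$. Now
$y_t+iH(D)y+B^2y=Bg+\chi'u$. By Lemma \ref{hom} (ii), the contribution of
$\chi'u$ to $\eta_{p,q}(D)^{1/2}y$ has $L^2$ norm at most $C\|u_0\|$. The
contribution of $g$ is given by a bounded operator on $L^2(\R^{1+n})$. This
operator commutes with time translations, hence with the multiplier
$\jb\tau^{-N}$. Therefore
\begin{equation}\label{weak}
\|\jb\tau^{-N}\eta_{p,q}^{1/2}\tilde y\|_{L^2}\le C\|u_0\| .
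\end{equation}
Where $d\le1$ we have $\jb\tau\le C\jb\xi$. Where $d\ge1$ we have
$|\tilde y|\le|\tilde f|$. So $\jb\tau$ can be replaced by $\jb\xi$ in
\eqref{weak}. Letting $T\to\infty$, we obtain \eqref{E2} for the pair
$(p,q+N)$. This proves (i).

For (ii) we take $N=1$. Choose $\tau_0\ge1$ so that $|\xi|\ge1$ whenever
$|\tau|\ge\tau_0$ and $d\le1$. We claim that, for $|\tau|\ge\tau_0$,
\begin{equation}\label{vector}
|\tilde y(\tau,\xi)|^2\le\sum_{k\in\Gamma}\jb{k}^{-n-1}
\big\{C\epsilon|\tilde y|^2
+C_\epsilon\tau^2(|\widetilde{aBy}|^2+|\tilde f|^2)\big\}(\tau,\xi+k).
\end{equation}
If $d(\tau,\xi)\ge1$, this follows from \eqref{f}. Let $d(\tau,\xi)<1$. By
(H), the map $\phi\mapsto(|\xi|B\phi,(\tau+H(\xi))\phi)$ on $X(\xi)$ has a
uniformly bounded left inverse. Composing with $P(\xi)$, we find matrices
$E_1$ and $E_2$ such that
\[
P(\xi)=E_1B+E_2(\tau+H(\xi)),\qquad|E_1|\le C|\tau|,\quad|E_2|\le C .
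\]
Keeping these matrices fixed, we apply Lemma \ref{perloc} to the function with
coefficients
\begin{align*}
\hat w(k)&=E_1B\tilde y(\tau,\xi+k)\\
&=(P(\xi)+E_2A(k))\tilde y(\tau,\xi+k)+iE_2\tilde f(\tau,\xi+k).
\end{align*}
The first expression gives
$|\widehat{aw}(k)|\le C|\tau||\widetilde{aBy}(\tau,\xi+k)|$. The second gives
$|\tilde y(\tau,\xi)|\le|\hat w(0)|+C|\tilde f(\tau,\xi)|$. It also gives
\[
|\hat w(k)|\le C(\jb k|\tilde y|+|\tilde f|),\qquad
d\,|\hat w(k)|\le C\jb k|\tilde f|,
\]
with $d$, $\tilde y$ and $\tilde f$ evaluated at $(\tau,\xi+k)$. In the last
inequality we used \eqref{f} and $d(\tau,\xi+k)\le C\jb k$. These bounds prove
\eqref{vector}.

We integrate \eqref{vector} in $\xi$, take $\epsilon$ small, and use
\eqref{f}. The result is
\[
\|\tau^{-1}\tilde y\|_{L^2(|\tau|\ge\tau_0)}\le C\|u_0\| .
\]
On $\{d\le1\}$ we have $\eta_{p,p+1}^{1/2}\le\jb\xi^{-1}\le C\jb\tau^{-1}$.
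Using \eqref{f} where $d\ge1$ and \eqref{weak} where $|\tau|\le\tau_0$, we get
$\|\eta_{p,p+1}^{1/2}\tilde y\|_{L^2}\le C\|u_0\|$. Letting $T\to\infty$ gives
\eqref{E2} for the pair $(p,p+1)$. \qed

\medskip\noindent
{\bf Proof of Claim \ref{claim}.}\ \
This is a stationary version of the computation in \cite[Section 3]{UDK}. The
conditions survive the normalization $A^0=I$, after conjugating $S$ and $K$ by
$(A^0)^{-1/2}$. Let $\xi=|\xi|\om$ with $|\xi|\ge1$, and put
$f=(i\tau+iA(\xi)+L)\phi$. The real part of $\jb{Sf,\phi}$, together with (S)
and (S)$_1$, gives
\[
c|L\phi|^2\le\jb{((SL)_1+L_1)\phi,\phi}\le C(|f|+|\xi||B\phi|)|\phi| .
\]
The real part of $\jb{-iK(\om)f,\phi}$, together with (K), gives
\[
c|\phi|^2-C|L\phi|^2\le\jb{(K(\om)A(\om))_1\phi,\phi}
\le C(|f|+|L\phi|)|\phi| .
\]
Hence $|\phi|\le C(|f|+|\xi||B\phi|)$. Since
$|f|\le|(\tau+H(\xi))\phi|+C|B\phi|$, this is (H). \qed

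\section{Global existence for quasilinear systems}

\noindent
{\bf Proof of Theorem \ref{thm4}.}\ \
Put $\gamma=n/(4p)>1/2$, $\eta=\eta_{p,q}(D)$ and
$\mathcal Y=L^1\cap H^{s-1}$. On a given time interval, let
\[
[y]=\|y\|_{L^1_tW^{1,\infty}}+\|y\|_{L^2_tH^1}+\|By\|_{L^2_tH^{s-1}} .
\]
We first show that $y(t)=U(t_0+t,t_0)Pf$ satisfies, on $[0,\infty)$,
\begin{equation}\label{lin}
(1+t)^\gamma\|y(t)\|+[y]\le C\|f\|_{\mathcal Y}.
\end{equation}
For large $s$, the first term is bounded by \eqref{decay}. The term $By$ is
bounded by \eqref{Hs}. Interpolating between the decay in $L^2$ and the bound
in $H^{s-1}$ controls $\|y\|_{L^2_tH^1}$. Finally, let $k=n+1+q-p$ and
$\theta=k/(s-1)$. Since $n>2p$, the Cauchy--Schwarz inequality in $\xi$ gives
\[
\|y\|_{W^{1,\infty}}\le C\|\eta^{1/2}y\|_{H^k}
\le C\|\eta^{1/2}y\|^{1-\theta}\|y\|_{H^{s-1}}^\theta .
\]
By \eqref{E2}, the mean of $\|\eta^{1/2}y\|^2$ over $[t,2t]$ is at most
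$Ct^{-1-2\gamma}\|f\|_{\mathcal Y}^2$. We take $s$ so large that
$(\gamma+\frac12)(1-\theta)>1$ and sum over dyadic intervals. This proves
\eqref{lin}.

By the local theory of symmetric hyperbolic systems \cite{K}, \eqref{nl} has a
unique local $H^s$ solution, which continues as long as its $H^s$ norm stays
small. On an interval of existence $[0,T]$ put
$\mathcal N=\sup_t\|u\|_{H^s}+[u]$, and suppose that $\mathcal N$ is small.
The function $u$ solves \eqref{sys} with right side
\[
F=G-(A^0(u)-I)u_t-\sum_j(A^j(u)-A^j)u_{x_j}.
\]
We express $u_t$ from \eqref{nl} and use the Moser inequalities to get
\begin{gather*}
\|F\|_{L^1}\le C\|u\|_{H^1}^2,\qquad\|F\|\le C\|u\|_{W^{1,\infty}}\|u\|,\\
\|F\|_{H^{s-1}}\le C\|u\|_{W^{1,\infty}}\|u\|_{H^s}.
\end{gather*}
Thus $\int_0^T\|F\|_{\mathcal Y}dt\le C\mathcal N^2$. As $u=Pu$, we have
\begin{equation}\label{duh}
u(t)=U(t,0)Pu_0+\int_0^tU(t,t')PF(t')\,dt' .
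\end{equation}
So \eqref{lin} and the Minkowski inequality give
$[u]\le C(\epsilon_0+\mathcal N^2)$.

It remains to recover the last derivative. For $|\alpha|\le s$,
\[
\big|([\partial_x^\alpha,a]Bu,\partial_x^\alpha Bu)_{L^2}\big|
\le\|\sqrt a\,\partial_x^\alpha Bu\|^2+C\|Bu\|_{H^{s-1}}^2 .
\]
Indeed, in the terms with one derivative on $a$ we use
$|\nabla a|\le C\sqrt a$, which holds for nonnegative functions in
$C_b^\infty$. In the other terms we integrate by parts once. The first term on
the right is absorbed by the dissipation. The usual energy estimate for
\eqref{nl} therefore reads
\[
\frac d{dt}\sum_{|\alpha|\le s}
(A^0(u)\partial_x^\alpha u,\partial_x^\alpha u)_{L^2}
\le C\|u\|_{W^{1,\infty}}\|u\|_{H^s}^2+C\|Bu\|_{H^{s-1}}^2 .
\]
Integrating in time and using the bound for $[u]$, we obtain
$\mathcal N\le C\epsilon_0+C\mathcal N^{3/2}$. By continuity in $T$, the
solution is global and $\mathcal N\le C\epsilon_0$.

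For the decay, split the integral in \eqref{duh} at $t/2$. We use \eqref{lin}
on the first part and the contractivity of $U$ on the second. This gives
\[
\|u(t)\|\le C\epsilon_0(1+t)^{-\gamma}
+C\epsilon_0\sup_{t/2\le t'\le t}\|u(t')\| .
\]
For small $\epsilon_0$ it follows that
$(1+t)^\gamma\|u(t)\|\le C\epsilon_0$. \qed

\section{Application to Timoshenko beams and plates}

The Timoshenko beam with localized friction is described by
\begin{equation}\label{beam}
w_{tt}-(w_x-\psi)_x=0,\qquad
\psi_{tt}-\sigma^2\psi_{xx}-(w_x-\psi)+a(t,x)\psi_t=0,
\end{equation}
where $\sigma>0$. In the variables $(w_x-\psi,w_t,\sigma\psi_x,\psi_t)$ it has
the form \eqref{sys}. By \cite[Theorem 6.1]{UDK} it satisfies (K), (S) and
(S)$_1$, and it satisfies (D)$_{1,1}$ when $\sigma=1$. Here $P=I$ and
$\CV=\{\pm1,\pm\sigma\}$. So the comparison \eqref{compare} holds exactly when
$a$ has uniformly positive averages along the four families of
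characteristics. For $\sigma=1$ this is also necessary and sufficient for
decay without loss of regularity, in the sense of Theorem \ref{thm1} (iv).

The two-dimensional counterpart is the Mindlin--Timoshenko plate
\begin{equation}\label{plate}
\left\{\begin{aligned}
&w_{tt}-{\rm div}(\nabla w-\psi)=0,\\
&\psi_{tt}-\sigma^2\nabla{\rm div}\,\psi-\sigma_*^2\nabla^\perp{\rm rot}\,\psi
-(\nabla w-\psi)+a(x)\psi_t=0 .
\end{aligned}\right.
\end{equation}
Here $\psi$ takes values in $\R^2$, $\sigma,\sigma_*>0$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
${\rm rot}\,\psi=\nabla^\perp\cdot\psi$. Put
\[
u=(u_1,\dots,u_5)
=(\nabla w-\psi,\ w_t,\ \sigma\,{\rm div}\,\psi,\ \psi_t,\ \sigma_*{\rm rot}\,\psi).
\]

\begin{thm}[Decay property for the plate]\label{thmP}
Let $a(x)\ge0$ be smooth, periodic and not identically zero. Then the
solutions of \eqref{plate} satisfy
\[
\|u(t)\|\le C(1+t)^{-1/2}\|u_0\|_{L^1\cap L^2}
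+C(1+t)^{-\ell/2}\|u_0\|_{H^\ell}.
\]
If $\sigma\ne1$, the exponent $\ell/2$ cannot be increased for any such $a$,
including $a\equiv1$.
\end{thm}

\begin{proof}
The function $u$ solves a system of the form \eqref{sys}, namely
\begin{gather*}
\partial_tu_1-\nabla u_2+u_4=0,\qquad\partial_tu_2-{\rm div}\,u_1=0,\qquad
\partial_tu_3-\sigma\,{\rm div}\,u_4=0,\\
\partial_tu_4-\sigma\nabla u_3-\sigma_*\nabla^\perp u_5-u_1+au_4=0,\qquad
\partial_tu_5-\sigma_*{\rm rot}\,u_4=0,
\end{gather*}
with the constraint $\sigma_*{\rm rot}\,u_1+u_5=0$. It is invariant under
rotations, so $\Phi$ is radial in $\xi$.

Take $a\equiv1$ and $\xi\ne0$, and split $\hat u_1$ and $\hat u_4$ into their
components parallel and perpendicular to $\xi$. The system becomes an
orthogonal sum of three blocks. The first consists of
$(\hat u_1^\parallel,\hat u_2,\hat u_3,\hat u_4^\parallel)$ and is the beam
\eqref{beam} at frequency $|\xi|$. The second is the oscillator
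\[
\partial_tz=-b\,\hat u_4^\perp,\qquad
\partial_t\hat u_4^\perp=bz-\hat u_4^\perp,
\]
where $b=(1+\sigma_*^2|\xi|^2)^{1/2}$ and
$z=(\hat u_1^\perp+i\sigma_*|\xi|\hat u_5)/b$. The third is the conserved
quantity which appears in the constraint. Hence $X(\xi)$ is the sum of the
first two blocks, and $Pu=u$.

The first block satisfies (D)$_{1,2}$ and (H), by Theorem \ref{known} and
Claim \ref{claim}. The second decays exponentially, uniformly in $b\ge1$. Its
resolvent is therefore uniformly bounded on the imaginary axis, which gives
(H). The speeds are $\pm1$, $\pm\sigma$ and $\pm\sigma_*$, so (N) holds.
Theorem \ref{thm3} (ii) now gives the estimate.

Let $\sigma\ne1$. In the first block, $|\xi|$ is a simple eigenvalue of
$A(\xi)$, at distance at least $c|\xi|$ from the others, and its eigenvector
lies in ${\rm Ker}(B)$. By perturbation theory, for large $|\xi|$ this block
contains a unit eigenvector $\phi(\xi)$ of $H(\xi)$ with bounded derivatives
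and $|B\phi|\le C/|\xi|$. Take $\hat u_0=\chi(\xi-\xi_0)\phi(\xi)$ with a
fixed nonzero test function $\chi$ and $|\xi_0|=r$ large. Then
$\|u_0\|_{L^1\cap L^2}\le C$ and $\|u_0\|_{H^\ell}\le Cr^\ell$. By
\eqref{energy} and \eqref{free}, the energy lost up to time $t$ is at most
$Ct/r^2$. Hence $\|u(t)\|\ge c$ at $t=cr^2$, which excludes any exponent
larger than $\ell/2$.
\end{proof}

\section{Application to the Euler--Maxwell system}

Consider a plasma in $\R^3$ with collision frequency $a(t,x)$:
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\rho_t+{\rm div}(\rho V)=0,\\
&\rho(V_t+V\cdot\nabla V)+\nabla\pi(\rho)
=-\rho(E+V\times\mathsf B)-a(t,x)\rho V,\\
&E_t-{\rm rot}\,\mathsf B=\rho V,\qquad\mathsf B_t+{\rm rot}\,E=0,\\
&{\rm div}\,E=\rho_\infty-\rho,\qquad{\rm div}\,\mathsf B=0 .
\end{aligned}\right.
\end{equation}
The pressure $\pi$ is smooth, $\rho_\infty>0$, and
$c_s^2=\pi'(\rho_\infty)>0$. Fix $\mathsf B_\infty\in\R^3$ and put
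$u=(\rho-\rho_\infty,V,E,\mathsf B-\mathsf B_\infty)$.

\begin{thm}[Decay property for the Euler--Maxwell system]\label{thmEM}
For the linearization of \eqref{EM} at $u=0$,
\[
\CV=\{0\}\cup\{|v|=c_s\}\cup\{|v|=1\}.
\]
If $a\ge0$ satisfies {\rm (G)} and {\rm (F)}, the linearized solutions obey
\eqref{decay} with $n=3$ and $(p,q)=(1,2)$. Moreover, for large $s$, data
which are small in $L^1\cap H^s$ and satisfy the constraints give global
smooth solutions of \eqref{EM}, with $\|u(t)\|=O(t^{-3/4})$.
\end{thm}

\begin{proof}
The symmetrization in \cite[Section 7]{UDK} puts \eqref{EM} in the form
\eqref{nl}. The two constraints are linear in $u$ and are preserved by the
evolution. For $\xi\ne0$ they define an eight-dimensional subspace of
$\C^{10}$. The linearized system without friction conserves
${\rm div}\,E+\rho$ and ${\rm div}\,\mathsf B$. Hence this subspace is
$H(\xi)$-invariant, and $H(\xi)$ vanishes on its orthogonal complement. The
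subspace contains the velocity components, so it contains $X(\xi)$.

By \cite[Theorem 7.1]{UDK}, the homogeneous system decays on this subspace at
the rate $\eta_{1,2}$. Vectors orthogonal to $X(\xi)$ do not decay. So the
subspace equals $X(\xi)$, and (D)$_{1,2}$ holds.

The eigenvalues of $A(\xi)$ are $\pm c_s|\xi|$, $\pm|\xi|$ (each twice) and
$0$ (four times). Only two eigenvalues of $H(\xi)$, both zero, belong to
$X(\xi)^\perp$. By Lemma \ref{basic}, all five values therefore occur among
the $\la_i^0$. This determines $\CV$. The remaining assertions follow from
Theorems \ref{thm2} and \ref{thm4}.
\end{proof}

For example, let $a=a_0(x-tv_0)$, where $a_0\ge0$ is smooth, vanishes on a
ball, and equals one outside a larger ball. This describes a collisionless
bubble of arbitrary size drifting with velocity $v_0$. The condition (F)
holds, and (G) holds if and only if $|v_0|\notin\{0,c_s,1\}$.

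\end{document}
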